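# Liftable jets on singular surfaces: a formula for the Poincaré series

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric Poincaré series of a singularity records the classes of the sets of jets that lift to arcs. Denef and Loeser proved that it is rational, but a formula in terms of a resolution, and a geometric meaning for its poles, were known only for special singularities. We give both for every complex algebraic surface germ. The poles are expressed through the inner rates of the surface and the orders of contact between its sheets. The same numbers govern the $p$-adic series of Serre and Oesterlé for almost all $p$, as well as the error term in Oesterlé's asymptotic formula.

## 1. Introduction

Let $(X,0)\subset(\mathbb C^N,0)$ be the germ of a reduced algebraic variety, and let $J_n$ be the set of truncations modulo $t^{n+1}$ of the formal arcs on $X$ through $0$. This set is constructible, so it has a class in the Grothendieck ring of varieties. Denef and Loeser [DL1] proved that the *geometric Poincaré series*
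$$P_{\rm geom}(T)=\sum_{n\ge0}[J_n]\,T^n$$
is rational, with a denominator made of factors $1-\mathbb L^aT^b$, where $\mathbb L=[\mathbb A^1]$.

The series has an older arithmetic counterpart. Suppose that $X$ is defined over a $p$-adic field $K$ with uniformizer $\varpi$ and residue field of cardinality $Q$. Let $N_n$ be the number of classes modulo $\varpi^{n+1}$ of points of $X(K)$ that reduce to $0$. Denef [De] proved that $S_K(T)=\sum N_nT^n$ is rational, answering a question of Serre [Se] and Oesterlé [Oe].

Both proofs use quantifier elimination and do not identify the poles. It has remained an open problem to compute these series from a resolution of singularities, as one does for Igusa's zeta function, and to find which invariants their poles encode; see the introductions of [Ni] and [CG1]. In this paper we solve this problem for $P_{\rm geom}$ in dimension two, and we locate the poles of $S_K$ for almost all $p$. The germ has pure dimension two and is otherwise arbitrary. It need not be normal, irreducible, or isolated.

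The relevant invariants are metric. Take a suitable plane projection of $X$ and a resolution of $X$ lying over a resolution of its discriminant. Each exceptional curve $E_v$ has a multiplicity $m_v$ and an *inner rate* $q_v\geq1$, which measures the width of the corresponding region of $X$. Several sheets of $X$ can be much closer to each other than this width. Their orders of contact $\rho>q_v$ are the *outer rates*.

We single out finitely many *nodes* $\nu$. Each has an inner rate $q_\nu$ and a finite set $R_\nu$ consisting of $q_\nu$ and the outer rates above $\nu$. If the singularity is not isolated, we also record the finitely many orders of tangency $\kappa>1$ between sheets along the singular curve. Precise definitions are given in Section 3. Set
$$\Sigma=\{1,2\}\ \cup\ \Big\{2-\frac{1+q_\nu}{\rho}\ :\ \nu\text{ a node},\ \rho\in R_\nu\Big\}\ \cup\ \Big\{2-\frac1\kappa\Big\}\ \subset[0,2].$$

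**Theorem A.** *Let $(X,0)$ be a complex algebraic surface germ.*

1. *For some integer $d\ge1$, the product of $P_{\rm geom}(T)$ with*
$$(1-\mathbb L^2T)\prod_{\sigma\in\Sigma\smallsetminus\{2\}}(1-\mathbb L^{d\sigma}T^d)^2$$
*is a polynomial.*
2. *Suppose that $X$ is defined over a number field $k_0$, and choose the projection over $k_0$. Then the same holds for $S_K(T)$, with $Q$ in place of $\mathbb L$, for every $p$-adic field $K\supset k_0$ with $p$ large enough.*

For an isolated singularity, $m_v(1+q_v)$ is the Mather log discrepancy of $E_v$ [Ra]. Thus $2-\sigma$ is a log discrepancy divided by an order of contact, as for the poles of Igusa's zeta function.

Earlier computations of $P_{\rm geom}$ cover plane branches [DL2], normal toric surfaces [LR], singularities with an embedded resolution of a special type [Ni], toric varieties [CG1], and irreducible quasi-ordinary hypersurfaces [Ro, CG2]. On the arithmetic side, see [Bo, DL2, Ni, CG3]. Halupczok's trees and t-stratifications [Ha1, Ha2], and the riso-trees of [BH], control such series in every dimension. They do so through auxiliary definable stratifications, and do not give a formula in terms of a resolution.

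We deduce the first part of Theorem A from an exact formula. A point $p$ of a suitable open part $E_v^\circ$ of $E_v$ has an inner rate $q(p)=q_v$ and a multiplicity $m(p)$, and two such points have a contact $c(p,p')$. Let $C(s,q,\rho)$ be the set of points with $q(p)=q$ and $m(p)\mid s$, where we identify points whose contact exceeds $\rho$. It is a constructible set of dimension at most one.

**Theorem B.** *For every $n\geq 0$,*
$$[J_n]=1+(\mathbb L-1)\sum_{s=1}^n\mathbb L^{n-s}\Big(\theta(s,n)+\sum_{q\le n/s}[C(s,q,n/s)]\,\mathbb L^{\,n-\lfloor sq\rfloor}\Big).$$
*Here $\theta(s,n)$ is a bounded integer, computed from the multiplicities and the rates in Lemma 4.2.*

Theorem 4.1 turns this into a finite sum over the nodes and edges of a graph. To prove it, we reparametrize arcs so that they become points of a curve over the field of Puiseux series. Jets then become balls meeting this curve. The curve is a union of isometrically embedded discs, apart from finitely many points, and we determine when two discs meet the same ball.

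Organizing the balls along a finite tree is in the spirit of [Ha1]. We use the valuative description of the inner rates from [BFP]. Our polar balls are non-archimedean versions of the polar wedges of [BNP], and contacts between lifts of plane curves were used in [NPP].

The formula also shows that many candidates are actual poles. A jump in the genus of the curves $C(s,q,\rho)$ always produces one (Proposition 5.2). Consequently, every rational number in $(0,2)$ is a pole for some normal hypersurface singularity (Corollary 5.4), whereas toric surfaces have no pole in $(1,2)$ by [CG1]. In the $p$-adic case we obtain the following refinement of Oesterlé's theorem that $N_n/Q^{2n}$ converges.

**Theorem C.** *In the situation of Theorem A(2), let $\sigma_1=\max(\Sigma\smallsetminus\{2\})$. There is a constant $V_K$ such that*
$$N_n=V_K\,Q^{2n}+O(n\,Q^{\sigma_1n}).$$
*If $\sigma_1>1$, the exponent is optimal: there is a number field $k_1$ such that $S_K$ has a pole of modulus $Q^{-\sigma_1}$ whenever $K\supset k_1$ and $p$ is large enough.*

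$$\diamond$$

Two questions remain open. We give no general criterion for a candidate to cancel, and cancellations do occur (Example 4.3). Moreover, our proof relies on the structure of non-archimedean curves, so it does not treat higher dimensions.

$$\diamond$$

Section 2 introduces the curve and the inner rates. Section 3 constructs the decomposition into discs. The formula is proved in Section 4, and its consequences are derived in Section 5. The singularity $E_8$ illustrates the constructions in Examples 3.7 and 4.3.

## 2. Preliminaries

### 2.1. Constructible sets and poles

We work in $K_0(\mathrm{Var}_{\mathbb C})[\mathbb L^{-1}]$. A constructible bijection preserves classes, and the quotient of a constructible set by a constructible equivalence relation is constructible. A set of jets, or of points of a complex variety, that is defined by a first-order formula in the valued field $\mathbb C((t))$ is constructible [Pa].

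We call $\sigma\in\mathbb Q$ a *pole* of $P_{\rm geom}$ if every denominator of the form $\prod(1-\mathbb L^{a}T^{b})$ has a factor with $a/b=\sigma$.

**Lemma 2.1.** *Let $\mathbb C^*$ act diagonally on $\mathbb C^m$ with positive weights, and let $Z\subset\mathbb C^m\smallsetminus\{0\}$ be constructible and invariant. Then $[Z]=(\mathbb L-1)[Z/\mathbb C^*]$.*

*Proof.* We may assume that $Z$ lies in a coordinate torus. The image of $\mathbb C^*$ in this torus is a one-dimensional subtorus, hence a direct factor. ∎

### 2.2. A curve over the Puiseux field

Take linear coordinates $(x,y,z)$ on $\mathbb C^N$, with $z=(z_1,\dots,z_{N-2})$ and $N\geq3$, and set $\ell=(x,y)$. We call the coordinates *transverse* if the following conditions hold.

- The kernel of $\ell$ meets the tangent cone of $X$ only at $0$. Then $\ell$ is finite on the germ, of some degree $e$, and each $z_k$ is integral over the ideal $(x,y)$.
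- The characteristic polynomial of each $z_k$ over $\mathbb C\{x,y\}$ has nonzero discriminant. We denote by $\Delta$ the plane curve defined by the product of these discriminants. The map $\ell$ is étale outside $\Delta$.
- The line $x=0$ is not tangent to $\Delta$.

General coordinates are transverse.

Let $\mathbb K$ be the completed algebraic closure of $\mathbb C((x))$, with $\operatorname{val}x=1$. Its elements are the series $\sum c_rx^r$ with rational exponents tending to infinity. Let $G$ be the group generated by $g\colon x^r\mapsto\exp(2\pi ir)x^r$. The fixed field of $g^s$ is $K_s=\mathbb C((x^{1/s}))$.

The valuation of a vector is the least valuation of its entries. We denote by $D(\varphi,q)$ and $D^\circ(\varphi,q)$ the discs $\operatorname{val}(y-\varphi)\ge q$ and $\operatorname{val}(y-\varphi)>q$, and we call $q$ their *rate*. Unless stated otherwise, a *ball* is an open ball
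$$B(P,\rho)=\{P':\operatorname{val}(P'-P)>\rho\}$$
in the $(y,z)$-space, of rational rate $\rho\ge1$.

Let $F$ be the Berkovich curve over $\mathbb K$ formed by the points of $X$ whose first coordinate is $x\in\mathbb K$ and which satisfy $\operatorname{val}(y,z)\ge1$. The map $y\colon F\to\mathbb D=D(0,1)$ is finite of degree $e$. It is étale outside the Puiseux roots of $\Delta$.

We use three standard facts.

- **(F1)** A finite étale cover of an open disc splits. One of degree $e$ over an open annulus or a punctured disc splits after extracting an $e!$-th root of the coordinate [Be, §6.3].
- **(F2)** The valuation of an invertible function is constant on an open disc. On an annulus centered at $\varphi$, it is an affine function of $\operatorname{val}(y-\varphi)$.
- **(F3)** An analytic map from an open disc of rate $q$ to a closed disc of rate $q$ is $1$-Lipschitz.

### 2.3. Inner rates

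A point $v\in F$ of type 2 restricts to a divisorial valuation $\operatorname{ord}_{E_v}/m_v$ centered at $0$. Here $E_v$ is an exceptional curve on some resolution, and $m_v$ is the order of the maximal ideal along $E_v$. The directions at the conjugates of $v$, taken modulo $G$, are the points of $E_v$.

For a function $f$, set $r_v(f)=\sup_{c\in\mathbb K}\operatorname{val}_v(f-c)$. The *inner rate* of $v$ is
$$q_v=\min\{r_v(y),r_v(z_1),\dots,r_v(z_{N-2})\}.$$
It is the rate of the smallest closed ball containing $v$.

Let $p\in E_v$ be a smooth point of the reduced total transform of $\{x=0\}$, and choose local coordinates $(u,w)$ at $p$ with $x=u^{m_v}$. If $f=\sum f_j(w)u^j$, then $m_vr_v(f)$ is the first index $j$ for which $f_j$ is not constant. For isolated singularities, $q_v$ is therefore the inner rate of [BFP, Lemma 3.2]. Differentiating with respect to $w$ gives
$$\operatorname{val}_v(dz_k/dy)=r_v(z_k)-r_v(y).\tag{1}$$
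The points of $F$ with center $p$ are parametrized by the $m_v$ discs $\{u^{m_v}=x,\ \operatorname{val}w>0\}$. By the same expansion, each of these discs lies in a ball of rate $q_v$.

We say that $v$ is *steep* if $r_v(y)>q_v$.

**Lemma 2.2.** *Let $B$ be a ball of rate $\rho$. Every boundary point $v$ of $F\cap B$ in $F$ is of type 2, and $q_v=\rho$.*

*Proof.* The point $v$ lies in the closed ball of rate $\rho$ containing $B$. It lies in no open ball of rate $\rho$, because these are open and pairwise disjoint. Hence some coordinate maps $v$ to the Gauss point of a closed disc of rate $\rho$. ∎

## 3. Cells and outer rates

### 3.1. Polar balls

**Definition 3.1.** A ball $B$ is *regular* with respect to a linear form $y_0$ if $F\cap B$ is the disjoint union of the images of finitely many analytic sections $\psi_i$ of $y_0$ over the disc $y_0(B)$, each $\psi_i$ is $1$-Lipschitz, and each $\operatorname{val}(\psi_i-\psi_j)$ is constant.

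**Definition 3.2.** An *admissible projection* consists of transverse coordinates and a finite $G$-stable family of disjoint balls, called *polar balls*, such that:

- every steep point lies in a polar ball;
- the polar balls are regular with respect to some linear form $y_0$.

It is *defined over* $k\subset\mathbb C$ if $X$, the coordinates and $y_0$ are defined over $k$, and the family of polar balls is stable under all automorphisms of the valued field $\mathbb K$ that fix $k(x)$.

**Proposition 3.3.** *Admissible projections exist over every field of definition of $X$.*

*Proof.* Let $\pi$ be a resolution of $X$ that factors through the blowup of $0$ and through the Nash transform. Each $p\in\pi^{-1}(0)$ determines a limit tangent plane $\Pi_p$. These planes form a family of dimension at most one, and vanishing on a plane imposes two conditions on a linear form. Hence a general form $x$ vanishes identically on no $\Pi_p$. It also has the same order as the maximal ideal along each component of $\pi^{-1}(0)$. Fix such an $x$.

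Let $V\subset F$ be the finite set of type 2 points given by these components. Choose transverse coordinates $(x,y_0,z^0)$ such that $r_v(y_0)=q_v$ for all $v\in V$.

Fix $v\in V$. Let $\bar B$ be the closed ball of rate $q_v$ containing $v$, and let $c_k$ be the $z^0$-coordinates of a center of $\bar B$. Consider the open discs $D$ of rate $q_v$ in $y_0(\bar B)$. Discard the finitely many that contain a root of the discriminant of these coordinates, or the image of an isolated zero of some $z_k^0-c_k$.

Over a remaining disc $D$, the curve $F$ splits by (F1). By (F2), a section that meets $\bar B$ is contained in $\bar B$, and the difference of two sections has constant valuation. By (F3), the sections contained in $\bar B$ are $1$-Lipschitz. Thus every ball of rate $q_v$ in $\bar B$ that lies over $D$ is regular with respect to $y_0$.

The map induced by $y_0$ on the directions at $v$ has finite fibers. So there is a finite set $Y\subset\pi^{-1}(0)$ such that, for $p\notin Y$, the discs of points with center $p$ lie in regular balls.

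Now choose general $(y,z)$. The forms $dx\wedge dy$, restricted to the planes $\Pi_p$, form a linear system without base points on $\pi^{-1}(0)$. Hence $dx\wedge dy$ vanishes at finitely many points $p$, none of them in $Y$. Away from these points, the quotients $(dx\wedge dz_k)/(dx\wedge dy)$ are regular functions, and they restrict to $dz_k/dy$ on $F$. By (1), every steep point is centered at one of these finitely many points $p$.

Take the corresponding regular balls and keep the maximal ones. All choices can be made over a field of definition of $X$, and the family of balls then has the required invariance. ∎

From now on we fix an admissible projection.

### 3.2. The tree and its sheets

To a polar ball $B$ with $y(B)=D^\circ(\varphi,q)$ we attach its *polar node*, the Gauss point of $D(\varphi,q)$. A boundary point of $F\cap B$ lies in no polar ball, so it is not steep. By Lemma 2.2, it lies above the polar node. This proves:

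$(\ast)$ *A connected subset of $F$ whose image in $\mathbb D$ contains no polar node either lies in a polar ball or meets none of them.*

Let $\mathcal T\subset\mathbb D$ be the convex hull of the Gauss point of $\mathbb D$, the roots of $\Delta$ and the polar nodes. Up to the polar nodes, this is the Kuo–Lu tree of $\Delta$ [KL]. We first declare the Gauss point, the branch points and the polar nodes to be *nodes*. They cut $\mathcal T$ into open *edges*. An edge $\varepsilon$ is the skeleton of an annulus
$$q_1<\operatorname{val}(y-\varphi)<q_2.$$
If $q_2=\infty$, then $\varphi$ is a root of $\Delta$. Otherwise we choose $\varphi$ with all its exponents smaller than $q_2$.

Put $M=e!$ and $\eta^M=y-\varphi$. By (F1), the curve $F$ is given above the annulus by $e$ vector-valued Laurent series $z^{(i)}(\eta)$, which we call *sheets*. By $(\ast)$, each sheet either lies in a polar ball or avoids them all. In the second case we call it *free*.

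By (F2), $\operatorname{val}(z^{(i)}-z^{(j)})$ is a function $\rho_{ij}(q)$ of $q=\operatorname{val}(y-\varphi)$, and it is a minimum of finitely many affine functions. We add as nodes the finitely many points where, for two free sheets, $\rho_{ij}$ is not affine or the sign of $\rho_{ij}(q)-q$ changes. On every edge,
$$b_{ij}(s,a)=s\max\{a/s,\ \rho_{ij}(a/s)\}$$
is then a linear form on the cone $q_1<a/s<q_2$, with rational coefficients.

### 3.3. Cells

The components of $\mathbb D\smallsetminus\mathcal T$ are open discs.

**Definition 3.4.** A *cell* is one of the following:

- a component of $y^{-1}(D)$ that lies in no polar ball, where $D$ is a component of $\mathbb D\smallsetminus\mathcal T$;
- a component of $F\cap B$, where $B$ is a polar ball.

The rate $q(U)$ of a cell $U$ is the rate of $D$, respectively of $B$.

The cells are disjoint open discs. They contain all but finitely many points of $F(\mathbb K)$. We say that a cell is *attached* at its boundary point, which lies above $\mathcal T$.

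**Lemma 3.5.** *Every cell $U$ lies in a ball $B(U)$ of rate $q(U)$. This ball is regular with respect to $y$ or $y_0$, and the components of $F\cap B(U)$ are cells of rate $q(U)$.*

*Proof.* This is clear for the second kind of cell. A cell of the first kind is the image of a section over $D$, by (F1). It contains no steep point. By the maximum principle, the section therefore maps each closed subdisc into a closed ball of the same rate, so it is $1$-Lipschitz.

No polar ball meets $B(U)$. Indeed, it cannot contain $B(U)$, and if it were strictly contained in $B(U)$ then its polar node would lie in $D$. Hence $F\cap B(U)$ is a union of cells over $D$. Their differences have constant valuation by (F2). ∎

The *contact* of two cells is
$$c(U,U')=\sup\{\operatorname{val}(P-P'):P\in U,\ P'\in U'\}.$$
If $B(U)=B(U')$, it equals the constant $\operatorname{val}(\psi-\psi')$, because the sections are $1$-Lipschitz.

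The curve $F$ misses the arcs with $\operatorname{ord}x>\operatorname{ord}y$. To include them, exchange $x$ and $y$ and keep the part of the resulting curve above $D^\circ(0,1)$. This disc contains no root of $\Delta$. By (F1)–(F3), that part consists of $e$ discs satisfying Lemma 3.5. We count them as cells of rate $1$ attached above the Gauss point. Everything below applies to them with $x$ and $y$ exchanged.

For a node $\nu$, let $q_\nu$ be the rate of its disc. Let $R_\nu$ consist of $q_\nu$ and of the *outer rates* at $\nu$, which are the contacts $c(U,U')>q_\nu$ between distinct cells attached above $\nu$. The numbers $\kappa$ are the values $b_{ij}(0,1)>1$ for free sheets over unbounded edges. They arise only from sheets that tend to a common singular point of $F$. This completes the definition of $\Sigma$.

**Lemma 3.6.** *The sets $R_\nu$ are finite. If $\nu$ is an end of an edge and $i\ne j$ are free sheets over that edge, then $b_{ij}(1,q_\nu)\in R_\nu$. For fixed $i$, the forms $b_{ij}$ are totally ordered on the cone.*

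*Proof.* Two cells over the same disc $D$ define a disc in $F\times_{\mathbb D}F$. By continuity, their contact is the value of $\operatorname{val}(z-z')$ at the boundary point of that disc. There are finitely many points above $\nu$, and only finitely many other cells. Hence $R_\nu$ is finite.

The sheets $i,j$ define a path in $F\times_{\mathbb D}F$ that ends at a point above $\nu$. Both projections of this point lie outside the polar balls. A general direction at it therefore gives two distinct cells whose difference has valuation $\rho_{ij}(q_\nu)$. This proves the second claim.

Finally, if $b_{ij}-b_{ik}$ changed sign, the ultrametric inequality would give $b_{jk}=\min(b_{ij},b_{ik})$, which is not linear. ∎

**Example 3.7.** Let $X$ be the singularity $E_8$, with equation $z^2=y^3+x^5$. Since $dz/dy=3y^2/2z$, all steep points lie in the three balls $B((\varphi,0),10/3)$ with $\varphi^3=-x^5$. In each of them $F$ is a $1$-Lipschitz graph over the $z$-axis, so we may take them as polar balls. The nodes have rates $1$, $5/3$ and $10/3$. The corresponding sets $R_\nu$ are $\{1,3/2\}$, $\{5/3,5/2\}$ and $\{10/3\}$. Thus
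$$\Sigma=\{0,\tfrac25,\tfrac23,\tfrac7{10},\tfrac{14}{15},1,2\}.$$

### 3.4. Special balls

A ball meeting $F$ is *ordinary* if it lies in some $B(U)$, and *special* otherwise.

**Lemma 3.8.** *Let $B$ be a ball that lies in no polar ball. Then $F\cap B$ is a union of components of $y^{-1}(y(B))$. If it is nonempty, it maps onto $y(B)$.*

*Proof.* Let $\rho$ be the rate of $B$, and suppose that $F\cap B$ has a boundary point $v$ in $y^{-1}(y(B))$. By Lemma 2.2, $q_v=\rho<r_v(y)$. So $v$ is steep and lies in a polar ball, whose rate is smaller than $q_v$. That ball is open, so it meets $B$ and hence contains it. This is a contradiction. The last claim holds because $y$ is finite and $F$ has pure dimension one. ∎

If $B$ is special of rate $\rho$, then $y(B)$ meets $\mathcal T$. Otherwise $B$ would meet a cell of rate at most $\rho$. So there is a unique edge with $q_1\le\rho<q_2$ and $y(B)=D^\circ(\varphi,\rho)$. We say that $B$ lies *over* this edge.

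**Lemma 3.9.** *Fix an edge, and let $c_i$ be the constant term of the free sheet $z^{(i)}$. For $\rho\in[q_1,q_2)$, the special balls of rate $\rho$ over this edge are the balls*
$$B_i(\rho)=B\big((\varphi,c_i),\rho\big).$$
*Whether $B_i(\rho)=B_j(\rho)$ does not depend on $\rho$.*

*Proof.* A free sheet contains no steep point. Hence every nonconstant term of its Laurent series has valuation at least $\operatorname{val}(y-\varphi)$. It follows that $B_i(\rho)$ contains the part of the sheet where $\operatorname{val}(y-\varphi)>\rho$. In particular, $B_i(\rho)$ is special.

Conversely, by Lemma 3.8 a special ball over the edge contains a point of some sheet. This sheet is free. Indeed, a polar ball containing it would have rate at most $q_1$, and would contain the special ball.

Suppose that $q_1<\operatorname{val}(c_i-c_j)<q_2$. Then $\rho_{ij}(q)\ge q$ for $q\le\operatorname{val}(c_i-c_j)$, and $\rho_{ij}(q)<q$ for larger $q$. This contradicts the choice of the nodes, and the last claim follows. ∎

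### 3.5. Rational points

Suppose that the projection is defined over $k\subset\mathbb C$. Let $s\geq1$ and $c\in k^*$, write $x=ct^s$, and regard $\mathbb K$ as a field of series in $t$. Let $H$ be the group generated by $t^r\mapsto\exp(2\pi ir)t^r$ and by $\operatorname{Aut}(\mathbb C/k)$ acting on coefficients. Its fixed field is $K=k((t))$, and it permutes the edges and the cells. For $k=\mathbb C$ we have $K=K_s$.

**Lemma 3.10.**

1. *A cell $U$ of rate $q$ has a $K$-point if and only if it is $H$-stable. In that case $y$, or $y_0$, maps $U(K)$ bijectively onto a class modulo $t^{\lfloor sq\rfloor+1}$.*
2. *If the annulus of an edge has a $K$-point, then $\varphi\in K$. If the point with parameter $\eta$ on a sheet is $K$-rational, so is every point of that sheet with parameter in $K^*\eta$.*
3. *Each free sheet has a subgroup $\Lambda_i\subset\mathbb Z^2$ of finite index, containing $(0,M)$, such that a cell of rate $q$ on this sheet has a $K_s$-point if and only if $(s,sq)\in\Lambda_i$.*
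4. *If $q_1\le\rho\le\rho'<q_2-M/s$ and $F\cap B_i(\rho)$ has a $K$-point, then so does $F\cap B_i(\rho')$.*

*Proof.* (1) A cell with a $K$-point is stable, because cells are disjoint. If $U$ is stable, then so is the disc below it, and the section defining $U$ commutes with $H$. All points of that disc have the same terms of valuation at most $q$. The sum of these terms is fixed by $H$, so it lies in $K$.

(2) In the same way, the annulus is stable and $\varphi$ is fixed. Suppose that $\eta^M\in K$, and write $h(\eta)=\zeta_h\eta$ for $h\in H$. The point is $K$-rational exactly when
$$(hz^{(i)})(\zeta_h\eta)=z^{(i)}(\eta)\quad\text{for all }h\in H,$$
where $h$ acts on the coefficients of the series. Distinct sheets differ at every point, so this condition is an identity of Laurent series. It depends only on the roots of unity $\zeta_h$, which do not change when $\eta$ is multiplied by an element of $K^*$.

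(3) Let $m_0$ be minimal with $\varphi\in K_{m_0}$. The group $m_0\mathbb Z\times\mathbb Z$ acts on the finite set of sheets: the pair $(s,a)$ acts by $g^s$ on the coefficients and by $\eta\mapsto\exp(2\pi ia/M)\eta$. By the criterion just proved, we can take for $\Lambda_i$ the stabilizer of the sheet $i$.

(4) Let $P$ be a $K$-point of $F\cap B_i(\rho)$. Suppose first that $\operatorname{val}(y(P)-\varphi)>\rho'$. A polar ball containing $B(P,\rho')$ would have rate at most $q_1$, since the edge contains no node, and it would then contain $B_i(\rho)$. So $B(P,\rho')$ is special, and it equals $B_i(\rho')$ by Lemma 3.9.

Otherwise $P$ lies on a free sheet $j$ with $B_j=B_i$. Multiplying its parameter by $t$ increases $\operatorname{val}(y-\varphi)$ by $M/s$. Repeating this and using (2), we reach a $K$-point of that sheet with $\rho'<\operatorname{val}(y-\varphi)<q_2$. ∎

## 4. The geometric Poincaré series

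### 4.1. Statement of the main theorem

Let $\Gamma$ be the quotient by $G$ of the part of $y^{-1}(\mathcal T)$ that lies outside the polar balls. It is a subgraph of the dual graph, with arrows, of a resolution of $X$ lying over an embedded resolution of $\Delta$ on which the nodes appear. For a divisorial point $v$ of $\Gamma$, the $G$-orbits of cells attached at $v$ are the points $p$ of a dense open subset $E_v^\circ\subset E_v$.

Set $q(p)=q_v$, and let $m(p)$ be the cardinality of the orbit $p$. By Lemma 3.10(1), the cells of $p$ have $K_s$-points if and only if $m(p)\mid s$. By Section 2.3, $m(p)=m_v$ for all but finitely many $p\in E_v^\circ$. Let $c(p,p')$ be the largest contact between a cell of $p$ and a cell of $p'$. This defines the sets $C(s,q,\rho)$ of Theorem B.

Let $\theta(s,n)$ be the number of $G$-orbits of special balls of rate $n/s$ that contain a point of $F(K_s)$. Set
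$$\Theta(T)=\sum_{n\ge s\ge1}\theta(s,n)\,\mathbb L^{n-s}T^n.$$

For a node $\nu$, let $C_\nu(s,\rho)$ be the part of $C(s,q_\nu,\rho)$ that comes from cells attached above the orbit of $\nu$. For $\rho\in R_\nu$, put
$$\delta_{\nu,\rho}(s)=[C_\nu(s,\rho)]-[C_\nu(s,\rho^-)],$$
where $\rho^-$ is the preceding element of $R_\nu$. The second term is omitted if $\rho=q_\nu$. This class is a periodic function of $s$. Set
$$Z_\nu(T)=\sum_{\rho\in R_\nu}\sum_{s\ge1}\delta_{\nu,\rho}(s)\,\mathbb L^{-s-\lfloor sq_\nu\rfloor}(\mathbb L^2T)^{\lceil s\rho\rceil}.$$

For an edge $\varepsilon$, order the orbits of free sheets under the action in the proof of Lemma 3.10(3), and choose one sheet $i$ in each orbit. Let $b_i(s,a)$ be the maximum of $a$ and of the $b_{ij}(s,a)$, where $j$ runs over the sheets of earlier orbits with $(s,a)\in\Lambda_j$. By Lemma 3.6, $b_i$ is a single linear form on each coset of $\bigcap_j\Lambda_j$. Set
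$$Z_\varepsilon(T)=\sum_i\ \sum_{\substack{(s,a)\in\Lambda_i,\ s\geq 1\\ q_1<a/s<q_2}}\mathbb L^{-s-a}(\mathbb L^2T)^{\lceil b_i(s,a)\rceil}.$$

**Theorem 4.1.** *The formula of Theorem B holds, and*
$$P_{\rm geom}(T)=\frac1{1-T}+(\mathbb L-1)\,\Theta(T)+\frac{\mathbb L-1}{1-\mathbb L^2T}\Big(\sum_\nu Z_\nu(T)+(\mathbb L-1)\sum_\varepsilon Z_\varepsilon(T)\Big),$$
*where $\nu$ and $\varepsilon$ run over the nodes and the edges of $\mathcal T$ modulo $G$.*

The next lemma computes $\theta$.

**Lemma 4.2.** *The ball $B_i(n/s)$ contains a point of $F(K_s)$ if and only if one of the following holds:*

- *$(s,a)\in\Lambda_j$ for some free sheet $j$ with $B_j=B_i$ and some $a$ with $n<a<sq_2$;*
- *$s$ belongs to a set $S_i$ which does not depend on $n$.*

*The set $S_i$ is a finite union of sets $m\mathbb Z_{>0}$ and of projections of the lattice points of rational cones. In particular, $\theta$ is bounded and definable in Presburger arithmetic.*

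*Proof.* By Lemma 3.10(3), the first case accounts for the points above the annulus. Let $S_i$ be the set of $s$ for which the ball contains a point of $F(K_s)$ with $\operatorname{val}(y-\varphi)\ge q_2$.

By Lemmas 3.8 and 3.9, the $\mathbb K$-points of this part of $F\cap B_i(\rho)$ do not depend on $\rho$. They form finitely many pieces of three kinds: free sheets over deeper edges, families of all the cells attached at a point above a node, and single points above roots of $\Delta$. A piece of the first kind contributes the projection of its lattice cone. The others contribute the multiples of finitely many multiplicities. ∎

**Example 4.3.** We continue with $E_8$. Over each of the two bounded edges there is one orbit of sheets, so $b_i=a$. The lattices are $\mathbb Z\times2\mathbb Z$ and $3\mathbb Z\times2\mathbb Z$. The nonzero classes $\delta_{\nu,\rho}(s)$ all have $\rho=q_\nu$, and they are as follows.

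| $q_\nu$ | $\delta_{\nu,q_\nu}(s)$ |
|---|---|
| $1$ | $\mathbb L$ if $2\mid s$ |
| $5/3$ | $\mathbb L-1$ if $6\mid s$, and $1$ if $s\equiv\pm2 \pmod 6$ |
| $10/3$ | $\mathbb L$ if $3\mid s$ |

The outer rates $3/2$ and $5/2$ are contacts between conjugate cells, so they do not change the curves $C_\nu$. Hence $2/3$ and $14/15$ are not poles of $P_{\rm geom}$.

### 4.2. Normalized jets

Consider an arc $\gamma$ of order $s\le n$ with $\operatorname{ord}x(\gamma)=s$. The remaining arcs of order $s$ are treated by exchanging $x$ and $y$.

We can write $x(\gamma)=c\,\tau^s$ for a unique $\tau=t+\tau_2t^2+\cdots$. Then $\gamma=\gamma^*\circ\tau$, where the arc $\gamma^*$ is *normalized*, meaning that $x(\gamma^*)=ct^s$. The $n$-jet of $x(\gamma)$ is equivalent to the data of $c,\tau_2,\dots,\tau_{n-s+1}$. Since $\gamma^*$ has order $s$, these coefficients and the $n$-jet of $\gamma^*$ determine the $n$-jet of $\gamma$, and conversely.

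Let $J^*_{s,n}$ be the set of $n$-jets of normalized arcs of order $s$. We have shown that
$$[J_n]=1+\sum_{s=1}^n\mathbb L^{n-s}[J^*_{s,n}].\tag{2}$$

A normalized arc is obtained from a point $P\in F(K_s)$ by substituting $x^{1/s}=\lambda t$ with $\lambda\in\mathbb C^*$. The point $P$ is determined up to $G$. Hence the orbits of the action $t\mapsto\lambda t$ on $J^*_{s,n}$ correspond to the $G$-orbits of balls of rate $n/s$ that contain a point of $F(K_s)$.

### 4.3. Proof of Theorem 4.1

By Lemma 2.1, the special balls contribute $(\mathbb L-1)\theta(s,n)$ to $[J^*_{s,n}]$.

By Lemma 3.5, an ordinary ball of rate $n/s$ meets cells of a single rate $q\le n/s$. Only finitely many rates occur, because $sq$ is an integer unless $q$ is the rate of a node. Fix $q$, put $a=\lfloor sq\rfloor$, and let $W\subset J^*_{s,n}$ be the corresponding set of jets. In polar balls, read $y_0$ for $y$ in what follows.

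By Lemma 3.5, points $P\in U$ and $P'\in U'$ of cells of rate $q$ have the same $n$-jet if and only if
$$y(P)\equiv y(P')\pmod{t^{n+1}}\qquad\text{and}\qquad c(U,U')>n/s.$$
By Lemma 3.10(1), the coefficients of $y(P)$ in degrees greater than $a$ can be chosen freely within a cell.

Let $W_0\subset W$ be the subset where the coefficients of $y$ in degrees $a+1,\dots,n$ vanish. Given a point $P$, record these coefficients, and replace $P$ by the point of the same cell where they are set to zero. By the criterion above, this defines a bijection
$$W\longrightarrow W_0\times\mathbb A^{n-a}.$$
The same criterion identifies $W_0/\mathbb C^*$ with $C(s,q,n/s)$.

These bijections are constructible. For all but finitely many $p$, two normalized arcs with the same $x$-coordinate lie in the same cell of $p$ exactly when their lifts to a resolution are centered at $p$ and a local equation of $E_v$ has the same leading coefficient along both. This is a first-order condition. Each of the finitely many other cells is parametrized by power series over $K_s$, so its jets depend polynomially on the coefficients of $y$. The same argument shows that the relation $c(p,p')>n/s$ is constructible.

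Lemma 2.1 now gives $[W]=(\mathbb L-1)[C(s,q,n/s)]\,\mathbb L^{n-a}$. Together with (2), this proves Theorem B.

It remains to sum over $n$. For a node $\nu$,
$$[C_\nu(s,n/s)]=\sum_{\rho\in R_\nu,\ s\rho\le n}\delta_{\nu,\rho}(s),$$
and summing a geometric series gives the term $Z_\nu$.

Now consider an edge and a rate $q=a/s$. The cells of this rate on a sheet are parametrized by the leading coefficient of $\eta$, which ranges over $\mathbb C^*$. Over a given value of this coefficient, the relation $c>n/s$ identifies the sheets $i$ and $j$ exactly when $b_{ij}(s,a)>n$. The roots of unity of order $M$ and the stabilizer of the edge in $G$ act on the resulting copies of $\mathbb C^*$ by permutations and by multiplications of finite order. So the quotient is a disjoint union of copies of $\mathbb C^*$.

There is one copy for each class of orbits of sheets with $(s,a)\in\Lambda_i$. Counting each class through its first orbit, their number is
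$$\#\{i:(s,a)\in\Lambda_i,\ b_i(s,a)\le n\}.$$
Summing over $n$ gives the term $(\mathbb L-1)Z_\varepsilon$. ∎

## 5. Applications

### 5.1. The poles of the geometric series

**Lemma 5.1.** *Let $\lambda(s)$ be eventually periodic. Let $\nu$ be a node and $\rho\in R_\nu$, and let $b$ be one of the forms $a$ or $b_{ij}$ of an edge. Consider the series*
$$\sum_s\lambda(s)\,\mathbb L^{-s}(\mathbb LT)^{\lceil sq_\nu\rceil},\qquad\sum_s\lambda(s)\,\mathbb L^{-s-\lfloor sq_\nu\rfloor}(\mathbb L^2T)^{\lceil s\rho\rceil},$$
$$\sum_{\substack{q_1<a/s<q_2\\ a\equiv a_0\ (\mathrm{mod}\ M)}}\lambda(s)\,\mathbb L^{-s-a}(\mathbb L^2T)^{\lceil b(s,a)\rceil}.$$
*For $d$ sufficiently divisible, the first two have denominator $1-\mathbb L^{d\sigma}T^d$, with $\sigma=1-1/q_\nu$ and $\sigma=2-(1+q_\nu)/\rho$ respectively. The third has a denominator made of two such factors, with $\sigma\in\Sigma\smallsetminus\{2\}$.*

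*Proof.* On each coset of a sufficiently small sublattice, the exponents are affine functions. So the first two series are finite sums of geometric series, up to a polynomial.

The third is a sum over the points of lattice cosets in a rational plane cone. Its denominator has one factor $1-\mathbb L^{2b-s-a}T^b$ for each ray, evaluated at a suitable lattice point $(s,a)$ of that ray. The corresponding value $\sigma=2-(s+a)/b$ lies in $\Sigma\smallsetminus\{2\}$. This follows from Lemma 3.6 for the ray of a node, and from the definition of $\kappa$ for the ray $(0,1)$. The finitely many exceptional values of $s$ contribute at most the factor of the ray $(0,1)$. ∎

*Proof of Theorem A(1).* Lemma 5.1 applies directly to the series $Z_\nu$ and $Z_\varepsilon$. The term $1/(1-T)$ corresponds to $\sigma=0$, which the Gauss point contributes to $\Sigma$.

Let $\theta_\varepsilon(s,n)$, for $sq_1\le n<sq_2$, be the contribution of an edge to $\theta$. By Lemma 3.10(4), it takes a value $\theta_0(s)$ independent of $n$ as long as $n<sq_2-M$. By Lemma 4.2, the functions $\theta_0(s)$ and $\theta_\varepsilon(s,\lceil sq_2\rceil-j)$, for $1\le j\le M$, are eventually periodic. For large $s$ we therefore have
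$$(1-\mathbb LT)\sum_n\theta_\varepsilon(s,n)(\mathbb LT)^n=\theta_0(s)(\mathbb LT)^{\lceil sq_1\rceil}+\Xi_s(\mathbb LT)\,(\mathbb LT)^{\lceil sq_2\rceil}.\tag{3}$$
Here $\Xi_s$ is an eventually periodic sequence of Laurent polynomials, and the last term is absent if $q_2=\infty$. We multiply by $\mathbb L^{-s}$, sum over $s$, and apply Lemma 5.1. ∎

### 5.2. Poles detected by the genus

For a constructible set $C$ of dimension at most one, let $\operatorname{gen}(C)$ be the sum of the geometric genera of its one-dimensional components.

**Proposition 5.2.** *Suppose that for some $s$ the integer $\operatorname{gen}C_\nu(s,\rho)$ jumps at $\rho\in R_\nu$, its value before $q_\nu$ being $0$. Then $\sigma=2-(1+q_\nu)/\rho$ is a pole of $P_{\rm geom}$.*

*Proof.* The map $C_\nu(s,\rho)\to C_\nu(s,\rho^-)$ is surjective with finite fibers, so every jump of the genus is nonnegative. The Hodge–Deligne polynomial of $C$ is $-\operatorname{gen}(C)(u+v)$ plus a polynomial in $uv$.

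Apply the Hodge–Deligne polynomial to Theorem 4.1. Keep only the monomials $u^{j+1}v^j$, divide by $-u$, and set $uv=2$. Only the terms $Z_\nu$ survive, with each $\delta_{\nu,\rho}(s)$ replaced by the jump of the genus.

The resulting series attached to values other than $\sigma$ are regular at $T=2^{-\sigma}$. Those attached to $\sigma$ have nonnegative coefficients, and at least one of them tends to $+\infty$ as $T$ increases to $2^{-\sigma}$. Hence every denominator of $P_{\rm geom}$ vanishes at $\mathbb L=2$, $T=2^{-\sigma}$. ∎

**Example 5.3.** Let $X$ be given by $x^\beta+y^\beta+z^\alpha=0$ with $2\le\alpha<\beta$. As in Example 3.7, the projection $(x,y)$ is admissible. Its polar balls have rate $(\beta-1)/(\alpha-1)$ and are centered at the points of $F$ where $z=0$. The only outer rate at a node is $\beta/\alpha$, at the Gauss point. Thus
$$\Sigma=\Big\{0,\ 1-\frac{\alpha-1}{\beta-1},\ 2-\frac{2\alpha}\beta,\ 1,\ 2\Big\}.$$

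Let $\nu$ be the Gauss point, let $h=\gcd(\alpha,\beta)$, and let $s$ be divisible by $\alpha$. The curve $C_\nu(s,1)$ is rational, because all the cells over a given disc are identified. The curve $C_\nu(s,\beta/\alpha)$ is birational to the exceptional curve $\omega^h=1+\lambda^\beta$, which has genus $(h-1)(\beta-2)/2$. So $2-2\alpha/\beta$ is a pole of $P_{\rm geom}$ whenever $h\geq2$.

Multiplying $\alpha$ and $\beta$ by a common factor does not change $2-2\alpha/\beta$. We obtain:

**Corollary 5.4.** *Every rational number in $(0,2)$ is a pole of the geometric Poincaré series of some normal surface singularity in $\mathbb C^3$.*

### 5.3. The Serre–Oesterlé series

*Proof of Theorem A(2).* Fix an admissible projection over $k_0$. Its nodes, its edges and its polar balls form finite Galois-invariant families, algebraic over $k_0(x)$. By quantifier elimination for algebraically closed valued fields, these families are described by quantifier-free formulas with coefficients in $k_0$ and parameter $x$. We can therefore substitute for $x$ any element $x_0\in K$ of order $s\ge1$. A rate $q$ then corresponds to the order $sq$.

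Let $F(x_0)$ be the set of points of $X(K)$ with first coordinate $x_0$ and all other coordinates of order at least $s$. As before, the points with $\operatorname{ord}x>\operatorname{ord}y$ are treated by exchanging $x$ and $y$. By a *disc* $D$ we mean either a component of $\mathbb D\smallsetminus\mathcal T$ or the image under $y_0$ of a given polar ball. The *points over $D$* are taken outside the polar balls in the first case, and inside the given ball in the second. We consider only discs that have $K$-points.

We claim that the following statements hold for large $p$.

1. If $n\geq s$, the image of $F(x_0)$ modulo $\varpi^{n+1}$ depends only on $x_0$ modulo $\varpi^{n+1}$.
2. Let $D$ have rate $q\le n/s$. Above each class modulo $\varpi^{n+1}$ in $D(K)$ there is the same number $\mu(D,n)\le e$ of classes of points over $D$. This number is nondecreasing in $n$. If $D$ is attached at a node $\nu$, it changes only at the integers $\lceil s\rho\rceil$ with $\rho\in R_\nu$.
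3. An annulus with a $K$-point has a center $\varphi\in K$. For each class in $K^*/K^{*M}$ there is a list of at most $e$ forms $b$, taken among $a$ and the $b_{ij}$, with the following property. If $y-\varphi$ lies in this class and has order $a$, and $D\ni y$ is attached to the edge, then $\mu(D,n)$ is the number of forms in the list with $b(s,a)\le n$.
4. Over each edge, at most $e$ special balls of rate $n/s$ contain a point of $F(x_0)$. Their number does not depend on $n$ for $sq_1\le n<sq_2-M$.

Each of these is a first-order sentence with constants in $k_0$, and so is the inequality $\operatorname{ord}z\geq\operatorname{ord}(x,y)$ for points reducing to $0$. They hold in $k((t))$ for every field $k_0\subset k\subset\mathbb C$. Indeed, the first follows from the reparametrization of Section 4.2. For the others, change the uniformizer so that $x_0=ct^s$, and apply Lemmas 3.5, 3.6, 3.9 and 3.10. The Ax–Kochen–Ershov principle [Pa] transfers them to $K$ for large $p$.

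Let $\theta(x_0,n)$ be the total number of special balls counted in statement 4. Normalize the Haar measure so that the ring of integers has mass $1$. Statements 1 and 2 give
$$N_n=1+\sum_{s=1}^nQ^{n+1}\int_{\operatorname{ord}x_0=s}\Big(\theta(x_0,n)+\sum_{D\,:\,sq\le n}\mu(D,n)\,Q^{\,n-\lfloor sq\rfloor}\Big)dx_0.\tag{4}$$

Fix $x_0$. Multiplying $y-\varphi$ by $\varpi^M$ matches the discs of order $a$ on an edge with those of order $a+M$, when both orders lie in the range of the edge. By statement 3, the sum of the numbers $\mu(D,n)$ over the discs of order $a$ therefore has the form
$$\sum_{b\,:\,b(s,a)\le n}\lambda_b(x_0,\ a\bmod M).$$

Now multiply the integrand of (4) by $Q^{n-s}T^n$ and sum over $n$. Use statement 2 at the nodes, the expression above on the edges, and statement 4 as in (3). We obtain the terms of index $s$ of finitely many series as in Lemma 5.1, with $\mathbb L=Q$. Up to fixed powers of $QT$, those of the first type are divided by $1-QT$ and the others by $1-Q^2T$.

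The coefficients are integers that are bounded for fixed $K$. After summing over conjugate nodes and edges, they are definable functions of $x_0$. Where they are not unique, we take the lexicographically least choice.

By Macintyre's quantifier elimination [PR], a definable function of $x_0$ with finitely many values depends, near $0$, only on the class of $x_0$ modulo $M'$-th powers, for some $M'$. So $Q^{s+1}$ times its integral over $\{\operatorname{ord}x_0=s\}$ is an eventually periodic function of $s$. Lemma 5.1 concludes the proof. ∎

### 5.4. The error term in Oesterlé's theorem

*Proof of Theorem C.* Let $\mu(D,\infty)$ be the final value of $\mu(D,n)$, and set
$$V_K=\sum_{s\ge1}Q\int_{\operatorname{ord}x_0=s}\sum_D\mu(D,\infty)\,Q^{-\lfloor sq\rfloor}dx_0.$$
For fixed $x_0$, the number of discs with a given value of $a=\lfloor sq\rfloor$ is bounded in terms of $K$ and $X$. Hence the discs with $sq>n$ contribute $O(Q^n)$ to $V_KQ^{2n}$. The terms $\theta$ likewise contribute $O(Q^n)$ to (4). Therefore $V_KQ^{2n}-N_n=\mathcal E_n+O(Q^n)$, where
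$$\mathcal E_n=Q^{2n+1}\sum_s\int_{\operatorname{ord}x_0=s}\ \sum_{D\,:\,sq\le n}\big(\mu(D,\infty)-\mu(D,n)\big)\,Q^{-\lfloor sq\rfloor}dx_0.$$

All terms of $\mathcal E_n$ are nonnegative. A term is nonzero only if a contact $\rho>n/s$ occurs over $D$. We have $1+q\ge(2-\sigma_1)\rho$ at the nodes by the definition of $\sigma_1$, and on the edges by linearity. So every nonzero term satisfies $s+sq>(2-\sigma_1)n$. Summing $Q^{2n-s-a}$ over this range gives $\mathcal E_n=O(nQ^{\sigma_1n})$. Since $\sigma_1\ge1$, this proves the first claim.

Suppose now that $\sigma_1>1$. Choose two distinct cells of rate $q$ and contact $\rho>q$ such that $\sigma=2-(1+q)/\rho$ exceeds every element of $\Sigma$ smaller than $\sigma_1$. This is possible at a node, or far enough along an unbounded edge.

These cells contain points with the same projection that are algebraic over $k_0(x)$. Such points are defined over $k_1((x^{1/M'}))$ for some number field $k_1$ and some integer $M'$. Let $K\supset k_1$, with $p$ large. By transfer, for every $M'$-th power $x_0$ of order $s\ge1$ there is a disc $D$ of rate $q$ such that $\mu(D,n)<\mu(D,\infty)$ whenever $sq\le n<s\rho$.

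Given a large $n$, take for $s$ the least multiple of $M'$ with $s\rho>n$. The $M'$-th powers make up a fixed positive proportion of the elements of order $s$. Hence $\mathcal E_n\ge C\,Q^{\sigma n}$ for some constant $C>0$.

As $\sigma>1$, the rational series $\sum(N_n-V_KQ^{2n})T^n$ has radius of convergence between $Q^{-\sigma_1}$ and $Q^{-\sigma}$. By Theorem A(2) and the choice of $\sigma$, this radius equals $Q^{-\sigma_1}$. ∎

For instance, take $\alpha=2$ and $\beta\ge5$ in Example 5.3. The optimal exponent is then $2-4/\beta$. If $\beta$ is odd, any two cells with contact greater than their rate are conjugate, so Theorem 4.1 shows that $2-4/\beta$ is not a pole of $P_{\rm geom}$. The two series of a normal surface can therefore have different poles.
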